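\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Fe}{\mathcal F_{\mathrm{ell}}}
\newcommand{\Se}{S_{\mathrm{ell}}}
\newcommand{\Zl}{\mathcal Z^n_\ell}
\newcommand{\lf}{\mathfrak l}
\newcommand{\xl}{x\triangleright\mathfrak l}
\newcommand{\const}{\mathrm{const}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Int}{Int}

\title{The Hypergeometric Riemann Identity via Bilateral Jackson Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
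\maketitle

\section{Introduction}

This paper gives a short proof of the \emph{hypergeometric Riemann identity}, a bilinear relation between $\ell$-dimensional $q$-hypergeometric integrals found by Tarasov \cite[Theorem 2.9]{T}. We prove it for all values of the parameters allowed in \cite{T}, see Theorem \ref{main}. The identity is a $q$-analogue of the twisted period relations of Cho and Matsumoto \cite{CM}. It concerns two spaces $\F,\F'$ of rational functions and two spaces $\Fe,\Fe'$ of quotients of theta functions, and it ties two pairings $I,I'$ given by integrals to two pairings $S,\Se$ given by finite sums of residues.

Tarasov's proof, the only earlier one that we know for general $\ell$, rests on the memoir \cite{TV}. It takes from there the bases of weight functions, their determinant and biorthogonality formulae, the quantum Knizhnik--Zamolodchikov equation for the integrals, and the asymptotics of the integrals. The equation moves the parameters into an asymptotic zone, where the two sides are computed and compared.

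We need none of these results, and we evaluate no hypergeometric integral. Instead we use the bilateral Jackson sum as a linear map $J:\F\to\Fe'$ and show that
\begin{equation}\label{two}
I'(Jf,f')=(-1)^\ell S(f',f),\qquad I(g,f)=\Se(Jf,g).
\end{equation}
In the first formula the phase function cancels. Each term of the sum becomes the integral of a rational function, and all terms but one vanish by Cauchy's theorem. The second formula is the expansion of an integral in residues. Together they give the identity in one line.

Several ingredients have predecessors. That a bilateral Jackson sum is a quotient of theta functions goes back to Aomoto \cite{A}; apart from its estimate, our Lemma \ref{Jlemma} is essentially \cite[Lemma 1.1]{IN}. The residue expansions are those of Tarasov and Varchenko, see \cite[Appendix F]{TV} and \cite[Lemma 2.5, Proposition C.1]{T}. For $\ell=1$ the identity belongs to the family of duality relations for basic hypergeometric series, see \cite{BJ}, \cite{KZ}. Feng, Kuznetsov and Yang \cite{FKY} proved such relations coefficient by coefficient, from the residue theorem for a rational function. Theirs is the argument closest to ours, and Proposition \ref{first} may be seen as a version of it in several variables. Vanishing in nonzero degree is also a familiar theme in quasimap theory \cite[Section 7.5]{O}. What we believe to be new is the first formula in \eqref{two} for general $\ell$, and the reduction of the identity to \eqref{two}. The citations are for credit only: everything that we use, beyond standard complex analysis, is proved below.

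Section 2 contains the definitions and the statement. Section 3 proves one residue lemma, which serves for both formulae \eqref{two}. These formulae are established in Section 4, and the identity is deduced in Section 5. Appendix A justifies the analytic continuation that enters the definition of the integrals.

\section{The hypergeometric Riemann identity}

\subsection*{Basic notations}

The definitions in this section are those of \cite{T}. Let $n,\ell\ge1$ (the case $\ell=0$ is trivial) and $0<|p|<1$. Put
\[
(u)_\infty=\prod_{s\ge0}(1-p^su),\qquad \theta(u)=(u)_\infty(p/u)_\infty(p)_\infty ,
\]
so that $\theta(pu)=\theta(1/u)=-u^{-1}\theta(u)$. The indices $a,b$ run through $1,\dots,\ell$, and $m$ runs through $1,\dots,n$. We write $t=(t_1,\dots,t_\ell)$ and $z_{ab}=t_a/t_b$. For $d\in\Z^\ell$ we write $p^dt=(p^{d_1}t_1,\dots,p^{d_\ell}t_\ell)$ and $\|d\|=\sum|d_a|$. The symbol $\const$ stands for a nonzero factor that does not depend on $t$ and is holomorphic in the parameters.

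The parameters are nonzero numbers $\alpha,\eta,x_1,\dots,x_n,y_1,\dots,y_n$. They are \emph{generic} if none of the numbers
\[
\eta^{r+1},\qquad \eta^{\pm r}x_k/x_m,\quad \eta^{\pm r}y_k/y_m\quad(k\ne m),\qquad \eta^{\pm r}x_k/y_m,\qquad 0\le r<\ell,
\]
lies in $p^{\Z}$. There is no condition on $\alpha$. Since only an analytic hypersurface is excluded, the generic points of any connected open set form a connected open set.

For a function $F$ of $k$ variables put
\[
\av F_r=\frac1{k!\,(2\pi i)^k}\int_{|t_1|=\dots=|t_k|=r}F\;\frac{dt_1}{t_1}\cdots\frac{dt_k}{t_k},
\]
with $\av F_r=F$ if $k=0$.

\subsection*{The hypergeometric integral}

Let
\[
\widetilde\Phi=\prod_{a,m}\frac1{(x_m/t_a)_\infty(t_a/y_m)_\infty}\prod_{a\ne b}\frac1{(z_{ab}/\eta)_\infty},
\]
and let $H$ be holomorphic on $(\C^\times)^\ell$. The integral $\Int[x;y;\eta](H\widetilde\Phi)$ is defined to be $\ell!\,\av{H\widetilde\Phi}_1$ if $|x_m|<1<|y_m|$ and $|\eta|>1$. Elsewhere it is defined by analytic continuation, which the next statement permits.

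\begin{proposition}\label{cont}
The integral extends to a holomorphic function of generic $(\eta,x,y)$. If $H$ depends holomorphically on further variables, the extension is jointly holomorphic.
\end{proposition}

This is \cite[Proposition 2.1]{T}; a direct proof is in Appendix A.

\subsection*{The hypergeometric spaces and pairings}

Let $P,P'$ range over the symmetric polynomials in $t$ of degree less than $n$ in each variable. The spaces $\F$ and $\F'$ consist of the functions
\[
f=P\prod_at_a\prod_{a,m}\frac1{t_a-x_m}\prod_{a<b}\frac{1-z_{ab}}{1-\eta z_{ab}},\qquad
f'=P'\prod_{a,m}\frac1{t_a-y_m}\prod_{a<b}\frac{1-z_{ab}}{1-z_{ab}/\eta}.
\]
Put $\chi^d=\prod_a(\alpha\eta^{2-2a})^{d_a}$. The spaces $\Fe$ and $\Fe'$ consist of the functions
\[
g=\Theta\prod_{a,m}\frac1{\theta(t_a/x_m)}\prod_{a<b}\frac{\theta(z_{ab})}{\theta(\eta z_{ab})},\qquad
g'=\Theta'\prod_{a,m}\frac1{\theta(t_a/y_m)}\prod_{a<b}\frac{\theta(z_{ab})}{\theta(z_{ab}/\eta)},
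\]
where $\Theta,\Theta'$ are symmetric and holomorphic on $(\C^\times)^\ell$, and
\[
g(p^dt)=\chi^dg(t),\qquad g'(p^dt)=\chi^{-d}g'(t).
\]

The condition on $g$ says that $t_a\mapsto pt_a$ multiplies $\Theta$ by $A(-t_a)^{-n}$, where $A=\alpha\eta^{1-\ell}\prod x_m$. Comparing Laurent coefficients, we see that the symmetrized products of the series
\[
\sum_{k\in\Z}\bigl((-1)^nA\bigr)^{-k}p^{jk+nk(k-1)/2}\,t_a^{\,j+nk},\qquad 0\le j<n,
\]
form a basis of such $\Theta$. The same applies to $\Theta'$. Hence all four spaces have dimension $\binom{n+\ell-1}{\ell}$ and have bases that are holomorphic in the parameters. Whenever the parameters vary, we take $f,f',g,g'$ from these bases, with $P,P'$ fixed.

The phase function is
\[
\Phi=\prod_{a,m}\frac{(t_a/x_m)_\infty}{(t_a/y_m)_\infty}\prod_{a<b}\frac{(\eta z_{ab})_\infty}{(z_{ab}/\eta)_\infty}.
\]
Cancelling common factors gives
\begin{align}
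f\Phi&=\const\cdot P\prod_at_a\prod_{a,m}\frac{(pt_a/x_m)_\infty}{(t_a/y_m)_\infty}\prod_{a<b}(1-z_{ab})\frac{(p\eta z_{ab})_\infty}{(z_{ab}/\eta)_\infty},\label{fPhi}\\
f'/\Phi&=\const\cdot P'\prod_{a,m}\frac{(pt_a/y_m)_\infty}{(t_a/x_m)_\infty}\prod_{a<b}(1-z_{ab})\frac{(pz_{ab}/\eta)_\infty}{(\eta z_{ab})_\infty},\label{fpPhi}\\
gf\Phi&=\const\cdot\Theta P\,\widetilde\Phi\prod_at_a^{1-n}\prod_{a\ne b}(z_{ab})_\infty .\label{gfPhi}
\end{align}
The product $g'f'/\Phi$ has the form \eqref{gfPhi} too, with $(y,x,\eta^{-1})$ in place of $(x,y,\eta)$ and $t_a^{-n}$ in place of $t_a^{1-n}$. So one can define the \emph{hypergeometric pairings}
\[
I(g,f)=\frac1{\ell!}\Int[x;y;\eta](gf\Phi),\qquad
I'(g',f')=\frac1{\ell!}\Int[y;x;\eta^{-1}](g'f'/\Phi).
\]

\subsection*{The Shapovalov pairings}

Let $\Zl$ be the set of $n$-tuples $\lf$ of nonnegative integers with sum $\ell$. The point $\xl\in(\C^\times)^\ell$ is made of $n$ consecutive blocks, the $m$-th block being $(\eta^{1-\lf_m}x_m,\dots,\eta^{-1}x_m,x_m)$. Let $\Res_\lf F$ be the iterated residue of $F/(t_1\cdots t_\ell)$ at $\xl$, taken first in $t_\ell$ and last in $t_1$. The \emph{Shapovalov pairings} are
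\[
S(f',f)=\sum_{\lf\in\Zl}\Res_\lf(f'f),\qquad \Se(g',g)=\sum_{\lf\in\Zl}\Res_\lf(g'g).
\]

These residues are easy to describe. Our functions have at most simple poles, along the zeros of the factors $1-p^sx_m/t_a$, $1-p^sy_m/t_a$ and $1-p^s\eta^{-1}t_b/t_a$, where $s\in\Z$ and $a\ne b$. For generic parameters exactly $\ell$ of these factors vanish at $\xl$. They are $L_a=1-x_m/t_a$ if $a$ ends the $m$-th block, and $L_a=1-\eta^{-1}t_{a+1}/t_a$ for the other $a$. Therefore
\begin{equation}\label{res}
\Res_\lf F=(L_1\cdots L_\ell\,F)(\xl).
\end{equation}
In particular $S$ and $\Se$, like $I$ and $I'$, are holomorphic in generic parameters.

\begin{proposition}\label{nondeg}
For generic parameters the pairing $S$ is nondegenerate.
\end{proposition}

\begin{proof}
The coordinates of $\xl$ are distinct, so \eqref{res} gives $S(f',f)=\sum_\lf s_\lf\,P'(\xl)P(\xl)$ with all $s_\lf\ne0$. The number of points $\xl$ equals $\dim\F$. It is thus enough to show that a polynomial $P$ vanishing at all of them is zero.

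We prove this by induction on $\ell$, assuming only that $\eta^rx_k\ne x_m$ for $k\ne m$ and $|r|<\ell$. The case $\ell=0$ is clear. The polynomial $P(t_1,\dots,t_{\ell-1},x_m)$ satisfies the hypothesis for $\ell-1$, with $x_m$ replaced by $\eta^{-1}x_m$, so it is zero. Then $P$ has $n$ distinct roots in $t_\ell$, and $P=0$.
\end{proof}

\subsection*{The hypergeometric Riemann identity}

Regard each pairing as a map from the space of its first argument to the dual of the space of its second argument.

\begin{theorem}[Tarasov]\label{main}
For generic $\eta,x,y$ and every $\alpha\in\C^\times$ one has
\[
\Se^{\,*}=(-1)^\ell\,(I')^*\,S^{-1}I
\]
as maps $\Fe\to(\Fe')^*$. In other words, let $g\in\Fe$, and let $f'\in\F'$ be determined by $S(f',f)=I(g,f)$ for all $f\in\F$. Then
\[
(-1)^\ell I'(g',f')=\Se(g',g)\qquad\text{for all } g'\in\Fe'.
\]
\end{theorem}

\begin{remark}
This is the commutative diagram of \cite[Theorem 2.9]{T}. Theorem 3.7 there is the same statement written in the bases of weight functions.
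\end{remark}

\section{Shrinking the torus}

Let $q$ be either $p$ or $0$, and put $\kappa(u)=(u)_\infty$ or $\kappa(u)=1-u$ accordingly. Let $0<|\tau|<1$ and $0<|x_m|<1$, and assume that
\begin{equation}\label{sep}
\text{the numbers } |p^s\tau^jx_m|,\quad s\in\Z,\ \ 0\le j\le\ell,\ \ 1\le m\le n,\quad\text{are pairwise distinct.}
\end{equation}
Consider a function
\begin{equation}\label{form}
F=H\prod_{a,m}\frac1{\kappa(x_m/t_a)}\prod_{a\ne b}\frac{\kappa(z_{ab})}{\kappa(\tau z_{ab})},
\end{equation}
where $H$ is symmetric and holomorphic for $0<|t_a|\le1$.

A \emph{string} from $x_m$ is a possibly empty sequence $c_1,\dots,c_k$ with
\[
c_1=q^{s_1}x_m,\qquad c_j=q^{s_j}\tau c_{j-1}\quad(j>1),\qquad s_j\in\Z_{\ge0}.
\]
If $q=0$ we take all $s_j=0$. A \emph{configuration} $C$ consists of one string from each $x_m$, with $|C|\le\ell$ points in all. Substitute its points for $|C|$ of the variables. By \eqref{sep}, exactly one linear factor of the denominator of $F$ vanishes for each point, namely the one that links it to its predecessor or to $x_m$. Let $F_C$ be the result of deleting these factors and then substituting. It is a symmetric function of the remaining variables. It equals the iterated residue of $F$ with respect to the forms $dt_a/t_a$, in any order in which each point comes after its predecessor.

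\begin{lemma}\label{shrink}
Let $0<r\le1$ be different from the numbers \eqref{sep} with $s\ge0$. Then
\[
\av F_1=\sum_C\av{F_C}_r ,
\]
the sum being over the finitely many configurations whose points all have modulus greater than $r$.
\end{lemma}

\begin{proof}
For $r=1$ only the empty configuration occurs. We check that the right side does not change as $r$ decreases.

Let $|C|<\ell$ and let $u$ be one of the variables of $F_C$. The string $c_1,\dots,c_k$ from $x_m$, together with $x_m$ itself, contributes to $F_C$ the factor
\[
\frac{\kappa(c_1/u)}{\kappa(x_m/u)}\,\frac{\kappa(c_2/u)}{\kappa(\tau c_1/u)}\cdots\frac{\kappa(c_k/u)}{\kappa(\tau c_{k-1}/u)}\cdot\frac1{\kappa(\tau c_k/u)}\cdot\prod_{j=1}^k\frac{\kappa(u/c_j)}{\kappa(\tau u/c_j)},
\]
where $\tau c_k$ means $x_m$ if $k=0$. When $|u|$ is smaller than all the $|c_j|$, only $1/\kappa(\tau c_k/u)$ has poles. They are simple, and they are exactly the points $c$ that prolong the string. The factors joining two variables of $F_C$ are regular when these variables have nearly equal moduli. Hence $\av{F_C}_r$ can change only when $r$ passes $|c|$ for such a point $c$.

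Take radii $r_-<|c|<r_+$ close to $|c|$. In each variable replace the circle of radius $r_+$ by the circle of radius $r_-$ plus a small loop around $c$. Terms with two or more loops vanish, since after one residue the factor $\kappa(u/c)$ cancels the pole at $c$ in every other variable $u$. The $\ell-|C|$ terms with one loop are equal by symmetry. With the factorials in our notation, this gives
\[
\av{F_C}_{r_+}=\av{F_C}_{r_-}+\av{F_{C\cup\{c\}}}_{r_-}.
\]
Moduli decrease along a string. So the configurations that join the sum when $r$ passes $|c|$ are precisely these $C\cup\{c\}$, and each arises once.
\end{proof}

Call the parameters \emph{separated} if they are generic and \eqref{sep} holds with $\tau=\eta^{-1}$. Such parameters are dense.

\begin{corollary}\label{rat}
If the parameters are separated, $|y_m|<1<|x_m|$ and $|\eta|<1$, then
\[
\av{f'f}_1=(-1)^\ell S(f',f).
\]
\end{corollary}

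\begin{proof}
The function $F(t)=(f'f)(t_1^{-1},\dots,t_\ell^{-1})$ has the form \eqref{form} with $q=0$, $\tau=\eta$ and $x_m^{-1}$ in place of $x_m$. Apply Lemma \ref{shrink} and let $r\to0$. The factors of $F$ that join two variables are bounded as $z_{ab}\to0$ or $\infty$, and the product of the other factors is $O(t_a)$ as $t_a\to0$. So the terms with $|C|<\ell$ are $O(r)$. The configurations with $|C|=\ell$ are the inverses of the points $\xl$. Inversion preserves $\av{\,\cdot\,}_1$ and changes the sign of each of the $\ell$ residues.
\end{proof}

\section{The Jackson map}

\subsection*{Definition of the map}

Let $U$ be the connected open set of parameters for which the moduli of $\eta$, $x_m$, $y_m$ and $\alpha|p|^{1/2}$ all lie between $1-\varepsilon$ and $1+\varepsilon$. Here $\varepsilon>0$ is small, depending only on $p,n,\ell$. For $f\in\F$ put
\[
Jf(t)=\sum_{d\in\Z^\ell}\chi^d\,(f\Phi)(p^dt).
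\]
Write the $d$-th term as $h_d/D$, where $D=\prod_{a,m}\theta(t_a/y_m)\prod_{a<b}\theta(z_{ab}/\eta)$.

\begin{lemma}\label{Jlemma}
The functions $h_d$ are holomorphic on $(\C^\times)^\ell\times U$, and $h_d=O(|p|^{\|d\|/4})$ uniformly on compact sets. The sum $Jf$ belongs to $\Fe'$, and its numerator $\Theta'$ is holomorphic in the parameters.
\end{lemma}

\begin{proof}
We have
\[
\theta(v)\frac{(p^ku)_\infty}{(p^kv)_\infty}=(p)_\infty\times
\begin{cases}
(p^ku)_\infty\,(p/v)_\infty\prod_{s=0}^{k-1}(1-p^sv),&k\ge0,\\[3pt]
(u/v)^{|k|}\,(u)_\infty\,(p^{1+|k|}/v)_\infty\prod_{s=1}^{|k|}(1-p^s/u),&k<0.
\end{cases}
\]
This is holomorphic on $(\C^\times)^2$. On compact sets it is $O(1)$ for $k\ge0$ and $O(|u/v|^{|k|})$ for $k<0$. Apply this to the quotients in \eqref{fPhi}, where $u/v$ is $py_m/x_m$ or $p\eta^2$. Every monomial of $P\prod t_a$ has degree between $1$ and $n$ in each variable. It follows that $h_d$ is holomorphic and is bounded by a constant times
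\[
|\chi^d|\prod_{d_a>0}|p|^{d_a}\prod_{d_a<0}\Bigl|\prod_m\frac{y_m}{x_m}\Bigr|^{|d_a|}\prod_{a<b,\ d_a<d_b}|\eta|^{2(d_b-d_a)}.
\]
For $|\eta|=|x_m|=|y_m|=1$ and $|\alpha|=|p|^{-1/2}$ this expression equals $|p|^{\|d\|/2}$. So it is at most $|p|^{\|d\|/4}$ on $U$ if $\varepsilon$ is small.

Shifting the summation index gives $Jf(p^dt)=\chi^{-d}Jf(t)$. It remains to show that $\Theta'=\sum_dh_d\big/\prod_{a<b}\theta(z_{ab})$ is symmetric and holomorphic. Take any nonzero $g\in\Fe$. The function $g\,Jf=\sum_d(gf\Phi)(p^dt)$ is symmetric by \eqref{gfPhi}. It equals $\Theta\Theta'$ times a symmetric function, because $\theta(z)^2/(\theta(\eta z)\theta(z/\eta))$ is invariant under $z\mapsto1/z$. Hence $\Theta'$ is symmetric. Its poles are at most simple and lie on the hyperplanes $t_a=p^st_b$. A symmetric function cannot have a simple pole along $t_a=t_b$, and quasiperiodicity then excludes the other values of $s$.
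\end{proof}

\subsection*{The two formulae}

In each of the next two propositions both sides are holomorphic on the generic part of $U$, which is connected. It is therefore enough to treat the separated points of one nonempty open subset of $U$.

\begin{proposition}\label{first}
For generic parameters in $U$ one has $I'(Jf,f')=(-1)^\ell S(f',f)$.
\end{proposition}

\begin{proof}
Assume that $|y_m|<1<|x_m|$ and $|\eta|<1$. Then $I'$ is an integral over the unit torus. Since $\varepsilon$ is small, $D$ has no zeros on this torus, and we may integrate term by term:
\[
I'(Jf,f')=\sum_d\chi^d\av{R_d}_1,\qquad R_d(t)=(f\Phi)(p^dt)\cdot(f'/\Phi)(t).
\]
As $R_0=f'f$, Corollary \ref{rat} reduces the claim to $\av{R_d}_1=0$ for $d\ne0$.

By \eqref{fPhi} and \eqref{fpPhi},
\begin{multline*}
R_d=\const\cdot P(p^dt)P'(t)\prod_at_a\prod_{a,m}\rho_{d_a}(t_a/x_m,\,t_a/y_m)\\
\times\prod_{a<b}(1-z_{ab})(1-p^{d_a-d_b}z_{ab})\,\rho_{d_a-d_b}(\eta z_{ab},\,z_{ab}/\eta),
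\end{multline*}
where $\rho_k(u,v)=(p^{k+1}u)_\infty(pv)_\infty\big/\bigl((u)_\infty(p^kv)_\infty\bigr)$. Explicitly, $\rho_0=1/((1-u)(1-v))$ and
\[
\rho_k=\frac{\prod_{s=1}^{k-1}(1-p^sv)}{\prod_{s=0}^{k}(1-p^su)}\quad(k>0),\qquad
\rho_k=\frac{\prod_{s=k+1}^{-1}(1-p^su)}{\prod_{s=k}^{0}(1-p^sv)}\quad(k<0).
\]
Thus $\rho_k$ has degree $-2$. Its poles have $|u|\ge1$ if $k>0$, and $|v|\le1$ if $k<0$. We draw two conclusions.
\begin{itemize}
\item[(i)] The first line of $R_d$, as a function of $t_a$, vanishes at $0$ and at $\infty$. Its poles lie outside the unit circle if $d_a>0$, and inside if $d_a<0$.
\item[(ii)] The factor joining $t_a$ and $t_b$ is regular at $t_a/t_b=0$ and $\infty$. If $d_a>d_b$, whichever of $a,b$ is larger, all its poles have $|t_a|>|t_b|$.
\end{itemize}

Suppose that some $d_a$ is positive. Let $t$ lie on the unit torus, and multiply all the $t_a$ with $d_a>0$ by one number $\lambda$. By (i) and (ii), $R_d$ becomes a holomorphic function of $\lambda$ in the disc $|\lambda|\le1$, and it vanishes at $\lambda=0$. Its mean over $|\lambda|=1$ is therefore zero. These rotations preserve the integral over the torus, so $\av{R_d}_1=0$. If no $d_a$ is positive, rescale the $t_a$ with $d_a<0$ and use the disc $1\le|\lambda|\le\infty$.
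\end{proof}

\begin{proposition}\label{second}
For generic parameters in $U$ one has $I(g,f)=\Se(Jf,g)$.
\end{proposition}

\begin{proof}
Assume that $|x_m|<1<|y_m|$ and $|\eta|>1$. By \eqref{gfPhi}, the function $F=gf\Phi$ has the form \eqref{form} with $q=p$ and $\tau=\eta^{-1}$, and $I(g,f)=\av F_1$. Moreover
\[
F(p^dt)=h_d(t)\,G(t),\qquad G=g/D .
\]
Fix $r_0\in(0,1)$ different from all $|p^s\eta^jx_m|$ and $|p^sy_m|$ with $s\in\Z$, $|j|\le\ell$. Apply Lemma \ref{shrink} with $r=|p|^Nr_0$.

A configuration $C$ with $k$ points and string lengths $\lf\in\mathcal Z^n_k$ can be written as $p^e(\xl)$, where $e\in\Z^k$ is nonnegative and weakly decreasing within each block. This is a bijection between configurations and such pairs $(\lf,e)$. Let $G_\lf$ be the residue of $G$ at $\xl$ in the first $k$ variables, formed as in \eqref{res}. It does not depend on $e$ or $N$, and it is regular on the torus of radius $r_0$. The substitution $t\mapsto p^dt$ with $d=(e,N,\dots,N)$ and Lemma \ref{Jlemma} give
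\[
\av{F_C}_r=\av{h_d(\xl,\,\cdot\,)\,G_\lf}_{r_0}=O\bigl(|p|^{(\|e\|+(\ell-k)N)/4}\bigr).
\]
Hence the terms with $k<\ell$ add up to $O(|p|^{N/4})$. Letting $N\to\infty$ we obtain
\[
I(g,f)=\sum_{\lf\in\Zl}\ \sum_d\ \Res_\lf(h_dG),
\]
where $d$ is nonnegative and weakly decreasing within each block. For any other $d\in\Z^\ell$, one of the factors $L_a$ is absent from the denominator of $F(p^dt)$, and the residue is zero by \eqref{res}. So we may sum over all $d\in\Z^\ell$. Since $\sum_dh_dG=Jf\cdot g$, the result is $\Se(Jf,g)$.
\end{proof}

\section{Proof of the hypergeometric Riemann identity}

\begin{proof}[Proof of Theorem \ref{main}]
First let the parameters be a generic point of $U$. By Propositions \ref{first} and \ref{nondeg} the map $J:\F\to\Fe'$ is injective. The dimensions are equal, so every $g'\in\Fe'$ has the form $Jf$. With $g$ and $f'$ as in the theorem, Propositions \ref{first} and \ref{second} give
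\[
(-1)^\ell I'(Jf,f')=S(f',f)=I(g,f)=\Se(Jf,g).
\]
This is the identity on the generic part of $U$.

In the bases of Section 2, the matrices of $I$, $I'$, $S^{-1}$ and $\Se$ are holomorphic on the set of all generic parameters, with $\alpha\in\C^\times$ arbitrary. This set is connected, so the identity holds on all of it.
\end{proof}

\appendix
\section{Analytic continuation of the integral}

We prove Proposition \ref{cont} by a partial fraction decomposition of the kind used by Leinartas \cite{L}. For a general theorem on the continuation of such integrals see \cite[Theorem 10.2]{R}.

Put $t_0=1$. Every linear factor of $1/\widetilde\Phi$ has the form $1-u$ with $u=c\,t_i/t_j$. Regard it as an arrow $i\to j$ on the vertices $0,\dots,\ell$. The coefficient $c$ is $p^sx_m$ for $0\to a$, it is $p^s/y_m$ for $a\to0$, and it is $p^s/\eta$ for $a\to b$; here $s\ge0$. In the initial domain all $|c|<1$.

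Fix $R>1$, and let $B_R$ be the domain where $|x_m|$, $|y_m|^{-1}$ and $|\eta|^{-1}$ are less than $R$. It suffices to continue the integral to the generic part of each $B_R$; these sets are connected, so the continuations agree. All but finitely many factors satisfy $|u|<1/2$ for parameters in $B_R$ and $t$ in the set $K=\{R^{-\ell}\le|t_a|\le R^\ell\}$. Absorb these factors into $H$. We must then continue
\[
\Bigl\langle H\prod_{u\in E}(1-u)^{-1}\Bigr\rangle_1 ,
\]
where $E$ is a finite set of arrows and $H$ is holomorphic in $t\in K$ and in the parameters. We use induction on $|E|$.

Suppose that $E$ contains a directed cycle $u_1,\dots,u_k$ without repeated vertices. The product $\gamma=u_1\cdots u_k$ equals $p^s\eta^{-k}$ with $2\le k\le\ell$, or $p^s\eta^{2-k}x_j/y_m$ with $2\le k\le\ell+1$. In both cases $\gamma$ does not depend on $t$, and $\gamma\ne1$ for generic parameters. Multiplying the integrand by
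\[
1=\frac1{1-\gamma}\sum_{i=1}^ku_1\cdots u_{i-1}(1-u_i)
\]
expresses the integral through integrals with fewer arrows.

If $E$ has no directed cycle, choose a permutation $\nu$ of $\{0,\dots,\ell\}$ that increases along every arrow. Deform the unit torus through the tori $|t_a|=\varrho^{\,\nu(a)-\nu(0)}$, $1\le\varrho\le R$, which lie in $K$. For parameters in the initial domain, $|u|<1$ throughout for all $u\in E$, so the integral does not change. On the last torus $|u|\le|c|/R<1$ for all parameters in $B_R$. The integral over that torus is the required continuation, and it is also holomorphic in any further variables of $H$. \qed

\end{document}
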